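\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\noindent\textit{Proof of Claim.} }{\hfill$\triangle$\medskip}

\setlist[enumerate]{label=\textup{(\roman*)}, noitemsep, leftmargin=2.5em}
\setlist[itemize]{itemsep=2pt, leftmargin=2em}
\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\newcommand{\R}{\mathbb{R}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Recognition between two lines, with and without bends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the complexity of deciding whether a poset is the left-of order of
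objects spanned between two horizontal lines. For convex sets, and for
polygonal curves with any fixed positive number of bends, the problem is
complete for the existential theory of the reals.

Behind these results is a gap theorem. For every $k$ it is $\ER$-hard to
distinguish posets represented by segments and triangles from posets that
cannot be represented by curves with $k$ bends or by connected unions of $k$
compact convex sets.

The same construction strengthens the theorem of Kratochv\'il and Matou\v{s}ek
on segment graphs: for every $k$ it is $\ER$-hard to distinguish intersection
graphs of segments from graphs that are not intersection graphs of curves with
$k$ bends.

We also show that the recognition of $2$-simple orders is NP-complete. Together
these results answer all the recognition questions of Felsner, Micek and
Ueckerdt.
\end{abstract}

\maketitle

\section{Introduction}

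Many classes of posets are defined by pictures drawn between two horizontal
lines. Call a set \emph{spanned} if it is arc-connected, lies in the closed
strip bounded by the two lines, and meets both of them. Of two disjoint spanned
sets one is to the left of the other, and this relation is a partial order. A
family of spanned sets \emph{represents} a poset $P$ if $P$ is the order
obtained in this way. The intersection graph of the family is then the
cocomparability graph of $P$.

Every poset is represented by $y$-monotone curves (Golumbic, Rotem and
Urrutia~\cite{GRU83}). A representation by simpler shapes is a useful resource.
For example, Felsner, Micek and Ueckerdt~\cite{FMU} color spanned convex sets
on-line with $O(\omega^3)$ colors, where $\omega$ is the clique number. This
may be compared with the $\omega^{O(\log\log\omega)}$ colors that the algorithm
of Bosek and Krawczyk~\cite{BK21} uses for arbitrary posets. The algorithm for
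convex sets reads the representation, so one would like to know whether a
representation can be found. For the classical shapes the answer is known.

\begin{itemize}
\item \emph{Segments} and \emph{axis-aligned rectangles} represent the
$2$-dimensional posets and the interval orders. Both classes can be recognized
in polynomial time.
\item \emph{Trapezoids} with two horizontal sides also give a polynomial
problem (Ma and Spinrad~\cite{MS94}).
\item \emph{Parallelograms} with two horizontal sides and \emph{triangles} with
one horizontal side give graph classes whose recognition is NP-complete
(Mertzios, Sau and Zaks~\cite{MSZ11}, Mertzios~\cite{Mer12}).
\end{itemize}

\noindent
Three larger families of posets were introduced in~\cite{FMU}.

\begin{itemize}
\item \emph{Convex orders} are represented by convex sets.
\item \emph{$k$-bend orders} are represented by polygonal curves with at most
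$k$ bends.
\item \emph{$k$-simple orders} are represented by curves any two of which have
at most $k$ common points. Here we take the curves to be $y$-monotone, as
in~\cite{GRU83}.
\end{itemize}

\noindent
Felsner, Micek and Ueckerdt asked for the recognition complexity of convex
orders, of $1$-bend orders and of $2$-simple orders. We settle all three
questions. We do not improve any bound on the number of colors used on-line.

The class $\ER$ consists of the problems that reduce in polynomial time to the
solvability over $\R$ of a Boolean combination of polynomial inequalities. It
contains NP. By the work of Mn\"ev~\cite{Mne88} and Shor~\cite{Sho91} it is
$\ER$-complete to decide whether a simple arrangement of pseudolines is
stretchable, see also~\cite{Mat14}. Our main result says that this difficulty
persists however many bends we allow, as long as their number is bounded.

\begin{theorem}\label{thm:gap}
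For every fixed $k$ there is a polynomial-time algorithm that turns a simple
arrangement $W$ of pseudolines into a poset $P$ with the following properties.
\begin{enumerate}
\item If $W$ is stretchable, then $P$ is represented by curves with at most one
bend, and also by the convex hulls of these curves.
\item If $P$ is represented by sets each of which contains a spanned polygonal
curve with at most $k$ segments, then $W$ is stretchable.
\end{enumerate}
\end{theorem}

Hence recognition is $\ER$-hard for \emph{every} class of posets that lies
between the two conditions. This includes convex orders, the quasi-convex
orders of~\cite{FMU}, $k$-bend orders for $k\geq1$, and the orders represented
by connected unions of $k$ compact convex sets. It is also $\ER$-hard to
approximate the least number of bends per curve within any constant factor.
All this remains true if the input is the cocomparability graph instead of the
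poset.

\begin{theorem}\label{thm:complete}
The recognition of convex orders is $\ER$-complete, even for posets of
height~$3$. For every fixed $k\geq1$ the recognition of $k$-bend orders is
$\ER$-complete.
\end{theorem}

The height cannot be lowered, since every poset of height $2$ is
convex~\cite{FMU}.

\medskip
The construction behind Theorem~\ref{thm:gap} is not tied to the strip.
Kratochv\'il and Matou\v{s}ek~\cite{KM94} proved that recognizing intersection
graphs of segments in the plane is $\ER$-complete. The same is known for convex
sets (Schaefer~\cite{Sch10}), for segments attached to a line (Cardinal et
al.~\cite{CFMTV18}), and for polygonal curves with a fixed number of bends
(Hoffmann, Miltzow, Weber and Wulf~\cite{HMWW24}). The last result treats each
number of bends separately. We show that the problem stays hard with an
arbitrary constant gap.

\begin{theorem}\label{thm:segments}
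For every fixed $k$ it is $\ER$-hard to distinguish intersection graphs of
segments from graphs that are not intersection graphs of polygonal curves with
at most $k$ segments.
\end{theorem}

Some bound on the number of segments is needed unless $\ER=\mathrm{NP}$,
because intersection graphs of arbitrary curves can be recognized in NP
(Schaefer, Sedgwick and \v{S}tefankovi\v{c}~\cite{SSS03}).

The question about $2$-simple orders is combinatorial. We answer it with a
short reduction from a problem of Dam\'asdi, Keszegh, P\'alv\"olgyi and
Singh~\cite{DKPS}.

\begin{proposition}\label{prop:simple}
The recognition of $2$-simple orders is NP-complete.
\end{proposition}

In Section~\ref{sec:convex} we encode configurations of points and curves by
posets and deal with convex orders. Section~\ref{sec:force} is the core of the
paper. There we build a configuration all of whose polygonal drawings contain a
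straight drawing of a given arrangement, and we deduce Theorem~\ref{thm:gap}
and the rest of Theorem~\ref{thm:complete}. Theorem~\ref{thm:segments} is
proven in Section~\ref{sec:segments} and Proposition~\ref{prop:simple} in
Section~\ref{sec:simple}. The last section lists three open problems.

\section{Convex Sets Between Two Lines}\label{sec:convex}

We identify a continuous function $f$ with the curve $x=f(y)$. An
\emph{arrangement} $W$ consists of $m\geq3$ such curves, called pseudolines.
Any two have exactly one common point, where they cross, and no three have a
common point. They are numbered from left to right as they appear above all
crossings. Each pseudoline is cut into $m$ \emph{edges}, and the plane is cut
into $1+\binom{m+1}{2}$ \emph{cells}. The \emph{sign vector} of a cell has a
$-$ for each pseudoline that the cell is left of and a $+$ for all others. The
arrangement is given by the list of these vectors. It is \emph{stretchable} if
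some arrangement of straight lines has the same list.

The next lemma is standard. A similar count of cells is used in~\cite{FMU}.

\begin{lemma}\label{lem:cells}
Suppose that a point in the plane is assigned to each cell of $W$, and that for
each pseudoline $\ell$ some straight line strictly separates the points of the
cells left of $\ell$ from the points of the cells right of $\ell$. Then $W$ is
stretchable.
\end{lemma}

\begin{proof}
The segment from the point of the leftmost cell to the point of the rightmost
cell crosses all $m$ lines. Rotate the plane so that this segment runs
horizontally from left to right. Now every sign vector of $W$ occurs in a cell
of the $m$ lines. But $m$ lines have at most $1+\binom{m+1}{2}$ cells, with
equality only if no two are parallel and no three are concurrent. So the two
lists agree.

A sign vector occurs together with its negative exactly when its plus signs
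form an initial or a final segment of the left-to-right order at the top. Hence
the list determines this order up to reversal. After a reflection in a
horizontal line, if necessary, the lines are numbered correctly.
\end{proof}

A \emph{diagram} consists of a set of \emph{rows} with a strict partial order
$\prec$, a set of \emph{columns}, and a sign $H(c,p)\in\{-,+\}$ for each row
$c$ and column $p$, such that
\begin{equation}\label{eq:cons}\tag{$*$}
c\prec c'\ \text{ and }\ H(c,p)=-\qquad\text{imply}\qquad H(c',p)=-.
\end{equation}
A \emph{straight drawing} of $H$ consists of spanned segments representing
$\prec$ and of one point in the interior of the strip for each column. The
point of $p$ must be strictly left of the segment of $c$ if $H(c,p)=-$, and
strictly right of it otherwise.

With a diagram we associate a poset $P(H)$. Its elements are the rows, ordered
by $\prec$, and two elements $p^-,p^+$ for each column $p$. The further
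relations are
\[
p^-<c\ \text{ if } H(c,p)=-,\qquad
c<p^+\ \text{ if } H(c,p)=+,\qquad
p^-<q^+\ \text{ if } p\neq q.
\]
Transitivity follows from~\eqref{eq:cons}. The idea of marking a point by two
incomparable elements is taken from the example in~\cite{FMU} that separates
quasi-convex from convex orders. Its effect is the following. In any
representation of $P(H)$ the sets $p^-$ and $p^+$ have a common point. This
point is left of the set $c$ if $H(c,p)=-$, and right of it if $H(c,p)=+$.

\begin{lemma}\label{lem:spikes}
If $H$ has a straight drawing, then $P(H)$ is represented by curves with at
most one bend, and also by their convex hulls.
\end{lemma}

\begin{proof}
Let the strip be $\R\times[0,h]$. We may assume that the points have distinct
heights and that the drawing lies in $|x|\leq K$. Keep the segments for the
rows and choose a large $L>K$. Let $p^-$ be the curve from $(-L,0)$ to $(-L,h)$
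with one bend at the point of $p$. Let $p^+$ be the curve from $(L,0)$ to
$(L,h)$ with the same bend.

Any two curves $p^-,q^-$ intersect, and so do $p^+,q^+$ and $p^-,p^+$. If
$H(c,p)=+$, then $p^-$ crosses the segment $c$. Otherwise all three vertices of
$p^-$, and hence its convex hull, are left of $c$. The argument for $p^+$ is
symmetric.

A point of the hull of $p^-$ with $x\geq-K$ differs in height from the point of
$p$ by at most $2Kh/(L-K)$, and symmetrically for $q^+$. A common point of the
two hulls would have $|x|\leq K$. So for large $L$ and $p\neq q$ the hulls are
disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete} for convex orders]
Let $H$ have the pseudolines of $W$ as pairwise incomparable rows and the sign
vectors of the cells as columns. Then $P(H)$ has height $3$. If $W$ is
stretchable, then $H$ has a straight drawing in a strip containing all
crossings, so $P(H)$ is convex by Lemma~\ref{lem:spikes}. Conversely, given a
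convex representation, choose a spanned segment in the set of each row and a
point in each $p^-\cap p^+$. By Lemma~\ref{lem:cells} the arrangement $W$ is
stretchable.

For membership in $\ER$, guess for each element a point on each of the two
lines. For each incomparable pair guess a point in the strip and assign it to
both elements. For each pair $u<v$ guess a non-horizontal line, and require
that the points of $u$ are strictly left of it and the points of $v$ strictly
right of it. The convex hulls of the points of the elements then represent the
poset. Every convex representation yields such data, since disjoint convex
polygons can be strictly separated by a line.
\end{proof}

\section{Forcing Straight Lines}\label{sec:force}

We need a notion of a polygonal drawing that applies both in the strip and in
the plane. A \emph{$k$-drawing} of a diagram $H$ consists of
\begin{itemize}
\item a union $E$ of at most $k$ lines and a union $\Omega$ of components of
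$\R^2\setminus E$;
\item for each row $c$, a simple polygonal arc $\gamma_c$ with at most $k$
segments and with both ends in $E$, and a locally constant function
$s_c\colon\Omega\setminus\gamma_c\to\{-,+\}$;
\item for each column $p$, a point $\pi_p\in\Omega$ that lies on none of the
arcs and satisfies $s_c(\pi_p)=H(c,p)$ for all rows $c$.
\end{itemize}
In addition we require that
\begin{equation}\label{eq:par}\tag{$**$}
\begin{minipage}{0.85\linewidth}
if $c\prec c'$, then $\gamma_c$ and $\gamma_{c'}$ are disjoint, $s_{c'}=-$ on
$\gamma_c\cap\Omega$, and $s_c=+$ on $\gamma_{c'}\cap\Omega$.
\end{minipage}
\end{equation}
One should think of $s_c$ as telling the side of $\gamma_c$.

\begin{proposition}\label{prop:force}
For every fixed $k\geq2$ there is a polynomial-time algorithm that turns an
arrangement $W$ into a diagram $H$ such that
\begin{enumerate}
\item if $W$ is stretchable, then $H$ has a straight drawing;
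\item if $H$ has a $k$-drawing, then $W$ is stretchable;
\item for any rows $c\prec c'$ there is a column $p$ with $H(c,p)=+$ and
$H(c',p)=-$.
\end{enumerate}
\end{proposition}

A polygonal arc can separate points better than a line for two reasons. It may
bend among the points, and it may pass among them several times. We remove the
first advantage by making each arc take part in $k$ separate copies of the
problem. We remove the second by enclosing it between parallel arcs. Both steps
rest on iterated substitution, the usual way to obtain a Ramsey property for
vertex colorings.

A \emph{pattern} $M$ is a finite set with a linear order $\lhd$, a strict
partial order $\prec$ contained in $\lhd$, and a sign $M(v,v')$ for all
$v\neq v'$. It is \emph{straight} if for every $T>1$ there are linear functions
$f_v$, each with a marked point of height in $(-1,1)$ on its graph, such that
\begin{enumerate}[label=\textup{(\alph*)}]
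\item for $v\neq v'$ the marked point of $v'$ is strictly left of $f_v$ if
$M(v,v')=-$, and strictly right of $f_v$ otherwise;
\item if $v\lhd v'$, then $f_v<f_{v'}$ on $[1,T]$;
\item if $v\lhd v'$, then on $[-T,-1]$ we have $f_v<f_{v'}$ when $v\prec v'$,
and $f_v>f_{v'}$ otherwise.
\end{enumerate}
The pattern is \emph{separable} if there are points $\pi_v$ in the plane such
that for each $v$ some line strictly separates the points $\pi_{v'}$ with
$M(v,v')=-$ from those with $M(v,v')=+$.

\begin{lemma}\label{lem:base}
From $W$ one can compute in polynomial time a pattern $M$ with $\prec$ empty
such that $M$ is straight if $W$ is stretchable, and $W$ is stretchable if $M$
is separable.
\end{lemma}

\begin{proof}
The elements are the pairs $(\ell,h)$, where $\ell$ is a pseudoline and
$h\in\{-m,\ldots,m\}$, ordered lexicographically. Number the edges of $\ell$
from $1$ to $m$ and attach $(\ell,h)$ to the edge with number $\max(|h|,1)$.
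For $\ell\neq\ell'$ let $M((\ell,h),(\ell',h'))$ be the side of $\ell$ on which
the edge of $(\ell',h')$ lies. For $\ell=\ell'$ let it be the sign of $h'-h$.

Suppose $W$ is stretched. Mark a point in the interior of the edge of
$(\ell,h)$, and translate the line $\ell$ together with this point by $h\eps$
to the right. For small $\eps>0$ this gives~(a). Turn each line very slightly
about its marked point so that the slopes increase strictly along $\lhd$. Then
compress the picture vertically until all marked points and all crossings have
height in $(-1,1)$. Now (b) and (c) hold for every $T$.

Suppose $M$ is separable. Each cell of $W$ is incident to an edge, say to the
edge $h$ of $\ell$. Assign to the cell the point of $(\ell,-h)$ if the cell is
left of $\ell$, and the point of $(\ell,h)$ otherwise. The separating lines of
the elements $(\ell',0)$ satisfy the hypothesis of Lemma~\ref{lem:cells}.
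\end{proof}

The \emph{product} $M[N]$ of two patterns has as elements the pairs $(v,w)$
with $v\in M$ and $w\in N$. Two pairs with different first coordinates inherit
$\lhd$, $\prec$ and their signs from $M$. Two pairs with the same first
coordinate inherit them from $N$.

\begin{lemma}\label{lem:product}
The product of two straight patterns is straight.
\end{lemma}

\begin{proof}
Given $T$, choose functions $f_v$ and marked points of heights $y_v$ for $M$.
Choose $\delta>0$ such that $|y_v|+\delta<1$ for all $v$, and such that (a)
remains true when marked points slide along their lines by at most $\delta$ in
height. Next choose functions $g_w$ and marked points $(\xi_w,\eta_w)$ for $N$,
with $(T+1)/\delta$ in place of $T$. Put
\[
f_{(v,w)}(y)=f_v(y)+\eps\,g_w\Bigl(\frac{y-y_v}{\delta}\Bigr)
\]
and mark the point of height $y_v+\delta\eta_w$ on this line. For two pairs
with the same first coordinate, conditions (a)--(c) are inherited from $N$ for
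every $\eps>0$. For the other pairs they are inherited from $M$ when $\eps$ is
small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:force}]
Let $M$ be the pattern of Lemma~\ref{lem:base}, with elements
$[n]=\{1,\ldots,n\}$. Let $C$ be the pattern on $[15]$ in which both $\lhd$ and
$\prec$ are the natural order and $C(\lambda,\mu)$ is the sign of
$\mu-\lambda$. Vertical lines show that $C$ is straight. Put
$D=k^4(2k+2)^k$ and let $B$ be the product of $D$ copies of $M[C]$. Its
elements form the set $V$ of words of length $D$ over the alphabet
$[n]\times[15]$. Two words are related in $B$ as their first differing letters
are related in $M[C]$. We set $B(v,v)=+$.

The rows of $H$ are the sequences $w=(w_1,\ldots,w_k)\in V^k$ and $k-1$ further
rows $r_1\prec\cdots\prec r_{k-1}$. We let $w\prec w'$ if $w_j\prec w'_j$ at
the first position $j$ where they differ. Each $r_j$ is incomparable to each
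sequence. The columns are the sequences $p=(p_1,\ldots,p_i)\in V^i$ with
$1\leq i\leq k$. The signs in such a column are as follows.
\begin{itemize}
\item If $w_j=p_j$ for all $j<i$, then $H(w,p)=B(w_i,p_i)$.
\item Otherwise let $j$ be the first position with $w_j\neq p_j$. Then
$H(w,p)=+$ exactly when $w_j\lhd p_j$.
\item $H(r_j,p)=+$ exactly when $i>j$.
\end{itemize}
For fixed $k$ all of this can be computed in polynomial time.

\begin{claim}
$H$ satisfies \eqref{eq:cons} and (iii).
\end{claim}
\begin{claimproof}
Let $v\prec v'$ in $B$. Their first differing letters are of the form
$(a,\lambda)$ and $(a,\lambda')$ with $\lambda<\lambda'$. In particular
$B(v',v)=-$. If a word $q$ starts with the common prefix of $v$ and $v'$
followed by a letter $(a,\mu)$, then $B(v,q)=-$ forces $\mu\leq\lambda$, and so
$B(v',q)=-$. For all other words, $B(v,q)=B(v',q)$. Thus $B$
satisfies~\eqref{eq:cons}.

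Now let $w\prec w'$ first differ at position $j$, and let $p$ be a column of
length $i$. The two signs of $p$ agree unless $i\geq j$ and $p$ starts with
$w_1,\ldots,w_{j-1}$. In that case \eqref{eq:cons} follows from the previous
paragraph if $i=j$. If $i>j$, then $H(w,p)=-$ forces $p_j=w_j$ or
$p_j\lhd w_j$. Hence $p_j\lhd w'_j$ and $H(w',p)=-$. The column
$(w_1,\ldots,w_j)$ witnesses~(iii). For the rows $r_j$ both statements are
clear.
\end{claimproof}

\begin{claim}
If $W$ is stretchable, then $H$ has a straight drawing.
\end{claim}
\begin{claimproof}
By Lemmas~\ref{lem:base} and~\ref{lem:product} the pattern $B$ is straight.
Choose functions $g_v$ for $T=3k$ and move the marked points slightly to the
right, to positions $(\xi_v,\eta_v)$. Then $\xi_{v'}-g_v(\eta_{v'})$ has sign
$B(v,v')$ for all $v,v'$, including $v=v'$. In the strip $0\leq y\leq3k+3$ draw
the rows $w$ and $r_j$ as
\[
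x=\sum_{j=1}^k\eps^jg_{w_j}(y-3j)\qquad\text{and}\qquad x=3j+\tfrac32-y.
\]
Draw the column $(p_1,\ldots,p_i)$ as the point $(X,Y)$ with
\[
Y=3i+\eta_{p_i},\qquad X=\sum_{j<i}\eps^jg_{p_j}(Y-3j)+\eps^i\xi_{p_i}.
\]
For small $\eps>0$ every comparison is decided by the first term in which the
two sums differ. By (b) and (c), two sequences $w\lhd w'$ give disjoint
segments in the right order if $w\prec w'$, and crossing segments otherwise.
Since $Y-3j\in[1,T]$ for $j<i$, condition (b) and the choice of the points
$(\xi_v,\eta_v)$ give the signs $H(w,p)$.

The segments $r_j$ are parallel, and each crosses the segments of all
sequences. Finally, $|X|<\frac12$ and $|Y-3i|<1$ give the signs $H(r_j,p)$.
\end{claimproof}

It remains to prove (ii). We measure subsets of $V$ by a \emph{rank} $\rho$.
The empty set has rank $0$ and every other set has rank at least $1$. For
$d\geq1$, a set $X$ has rank at least $d+1$ if there is a word $u$ of length
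less than $D$ such that, for every letter $\alpha$, the set $X_\alpha$ of words
in $X$ starting with $u\alpha$ has rank at least $d$. We let $\rho(X)$ be the
largest value obtained from these rules. The rank is monotone under inclusion,
and $\rho(V)>D$.

\begin{claim}\label{cl:rank}
$\rho(X\cup X')\leq\rho(X)+\rho(X')$.
\end{claim}
\begin{claimproof}
We use induction on $|X\cup X'|$. Let $d=\rho(X\cup X')$. We may assume
$d\geq2$. With $u$ as in the definition, induction gives
$\rho(X_\alpha)+\rho(X'_\alpha)\geq d-1$ for all $\alpha$. If
$\rho(X)+\rho(X')\leq d-1$, then $\rho(X_\alpha)=\rho(X)$ and
$\rho(X'_\alpha)=\rho(X')$ for all $\alpha$. One of these two ranks is
positive, say $\rho(X)$. The definition now yields $\rho(X)\geq\rho(X)+1$, a
contradiction.
\end{claimproof}

Fix a $k$-drawing of $H$. Move its points slightly so that none of them is on a
line containing a segment of an arc. We first get rid of the bends.

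\begin{claim}\label{cl:bends}
There are an open convex set $Q\subseteq\Omega$, a set $X\subseteq V$ with
$\rho(X)\geq(2k+2)^k$, and for each $v\in X$ a row $w(v)$ and a column $p(v)$
such that for all $v,v'\in X$
\begin{itemize}
\item the point of $p(v)$ is in $Q$, and the arc of $w(v)$ has no bend in $Q$;
\item $H(w(v),p(v'))=B(v,v')$, and $v\prec v'$ implies $w(v)\prec w(v')$.
\end{itemize}
\end{claim}
\begin{claimproof}
Take the lines of $E$ and the lines through the segments of the arcs of
$r_1,\ldots,r_{k-1}$. These are at most $k^2$ lines, and they cut $\Omega$ into
at most $k^4$ open convex regions. Each function $s_{r_j}$ is constant on each
region. Hence columns of different lengths have their points in different
regions.

We build a sequence $u\in V^k$ term by term. Suppose $u_1,\ldots,u_{i-1}$ have
been chosen, and consider the columns $p(v)=(u_1,\ldots,u_{i-1},v)$ for
$v\in V$. By Claim~\ref{cl:rank} some region $Q_i$ contains the points of
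$p(v)$ for all $v$ in a set $X$ of rank at least $D/k^4=(2k+2)^k$. If for every
$v\in X$ there is a row $w(v)$ that starts with $u_1,\ldots,u_{i-1},v$ and has
no bend in $Q_i$, then we are done. Otherwise we can choose $u_i\in X$ such
that all rows starting with $u_1,\ldots,u_i$ have a bend in $Q_i$.

If the second case occurs $k$ times, then the arc of $u$ has a bend in each of
the distinct regions $Q_1,\ldots,Q_k$. This is impossible for an arc with at
most $k$ segments.
\end{claimproof}

From now on we write $\gamma_v$ and $s_v$ for the arc and the function of
$w(v)$, and $\pi_v$ for the point of $p(v)$. The arc $\gamma_v$ has neither an
end nor a bend in $Q$. So it meets $Q$ in at most $k$ pairwise disjoint
\emph{chords}, where a chord is a nonempty intersection of $Q$ with a line. The
next claim, applied with $j=k$, shows that $M$ is separable. By
Lemma~\ref{lem:base} this completes the proof.

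\begin{claim}\label{cl:chords}
Let $j\geq1$, let $Q'\subseteq Q$ be open and convex, and let $Y\subseteq X$
have rank at least $(2k+2)^j$. Suppose that for all $v\in Y$ the point $\pi_v$
is in $Q'$ and $\gamma_v$ has at most $j$ chords in $Q'$. Then $M$ is
separable.
\end{claim}
\begin{claimproof}
We use induction on $j$. By the definition of the rank there is a word $u$ such
that, for each letter $(a,\lambda)$, the set $Y_{a,\lambda}$ of words in $Y$
starting with $u(a,\lambda)$ satisfies
\[
\rho(Y_{a,\lambda})\geq(2k+2)^j-1\geq(2k+1)(2k+2)^{j-1}.
\]
For each $b\in[n]$ let $\tau_b$ be the point of some word in $Y_{b,1}$. Then
$s_v(\tau_b)=M(a,b)$ whenever $v\in Y_{a,\lambda}$ and $b\neq a$.

If the points $\tau_b$ show that $M$ is separable, we are done. Otherwise there
is an $a$ such that the points $\tau_b$ with $M(a,b)=-$ cannot be strictly
separated by a line from those with $M(a,b)=+$. By Kirchberger's
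theorem~\cite{Kir03}, two finite sets in the plane can be strictly separated by
a line if this is possible for every choice of at most four of their points.
So we find a set $\Pi$ of at most four of these signed points that cannot be
separated.

A \emph{split} is a partition of $\Pi$ into two nonempty parts. There are at
most seven splits. A chord of $Q'$ avoiding $\Pi$ either induces a split or has
all of $\Pi$ on one side. For $v\in Y_{a,\lambda}$ the function $s_v$ is
constant on the components of $Q'\setminus\gamma_v$. Therefore the chords of
$\gamma_v$ induce at least two different splits, as otherwise $\Pi$ could be
separated. In particular $j\geq2$, which settles the case $j=1$.

Pick one word from each of the fifteen sets $Y_{a,\lambda}$, and for each of
them pick one split induced by its arc. Three of these splits coincide. So
there are $\lambda<\mu<\lambda'$ and words $c\in Y_{a,\lambda}$ and
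$c'\in Y_{a,\lambda'}$ whose arcs have chords $e$ and $e'$ inducing the same
split $\sigma$. For every $v\in Y_{a,\mu}$ we have $c\prec v\prec c'$, so the
three arcs are pairwise disjoint by~\eqref{eq:par}. The chords of $\gamma_c$
and $\gamma_{c'}$ cut $Q'$ into at most $2k+1$ open convex regions, and each
chord of $\gamma_v$ lies in one of them. We show that the chords of $\gamma_v$
do not all lie in the same region.

The chords $e$ and $e'$ cut $Q'$ into three parts. Since both induce $\sigma$,
each of the two outer parts contains one class of $\sigma$. Hence a chord in
the middle part induces either $\sigma$ or no split at all. As $\gamma_v$
induces two different splits, it has a chord in an outer part. On the other
hand, \eqref{eq:par} says that $s_v=-$ on $e$ and $s_v=+$ on $e'$. So some
chord of $\gamma_v$ separates $e$ from $e'$, and this chord is in the middle
part.

Thus for every $v\in Y_{a,\mu}$ the arc $\gamma_v$ has at most $j-1$ chords in
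each region. By Claim~\ref{cl:rank} one region contains the points of a subset
of $Y_{a,\mu}$ of rank at least $(2k+2)^{j-1}$. The induction hypothesis
applies to this region and this subset.
\end{claimproof}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We may assume $k\geq2$. Take $H$ from Proposition~\ref{prop:force} and let
$P=P(H)$. Part (i) follows from Lemma~\ref{lem:spikes}.

For (ii) let $E$ consist of the two horizontal lines and let $\Omega$ be the
open strip. In the set of each row $c$ choose a simple polygonal arc $\gamma_c$
with at most $k$ segments that joins the two lines and otherwise lies in
$\Omega$. Let $s_c$ be $-$ on its left and $+$ on its right. For each column
$p$ choose a point of $p^-\cap p^+$, and move it slightly into $\Omega$ if it
is on $E$. This is a $k$-drawing of $H$, so $W$ is stretchable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete} for $k$-bend orders]
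Hardness is Theorem~\ref{thm:gap} for curves with $k+1$ segments. For
membership in $\ER$, guess the vertices of the curves. Whether two segments
intersect is a fixed Boolean combination of polynomial inequalities in their
coordinates. The order of two disjoint curves is the order of their ends on the
lower line.
\end{proof}

To see that Theorem~\ref{thm:gap} carries over to cocomparability graphs, we
check that the comparability graph of $P$ has no transitive orientations other
than $P$ and its dual. If $x$ is comparable to two incomparable elements, then
in any transitive orientation it is below both or above both. This rule ties
together all the pairs $p^-q^+$. Every row of $H$ has several columns of each
sign. So a comparable pair $p^-c$ is tied to $p^-q^+$, where $q\neq p$ and
$H(c,q)=-$, and the pairs $cp^+$ are handled symmetrically. A pair $c\prec c'$
is tied to $cp^+$, where $p$ is the column from
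Proposition~\ref{prop:force}(iii). Hence every family of spanned sets with the
right intersection graph represents $P$, possibly after a reflection.

\section{Segments in the Plane}\label{sec:segments}

To prove Theorem~\ref{thm:segments} we replace the strip by a rigid frame. Let
$F$ be the graph obtained from the cube by subdividing each edge three times.
It has $44$ vertices. Fix a face of the cube and call its edges, in cyclic
order, the top, right, bottom and left edge. Let $z_t,z_r,z_b,z_l$ be the
middle subdivision vertices of these edges.

\begin{proof}[Proof of Theorem~\ref{thm:segments}]
Let $H$ be the diagram of Proposition~\ref{prop:force} for the parameter $44k$.
The graph $G$ consists of $F$, the rows of $H$, and two vertices $p^-,p^+$ for
each column $p$. Besides the edges of $F$ it has the following edges.
\begin{itemize}
\item Each row is adjacent to $z_t$, to $z_b$, and to the rows incomparable to
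it.
\item The vertex $p^-$ is adjacent to $p^+$, to $z_l$, and to the rows $c$ with
$H(c,p)=+$.
\item The vertex $p^+$ is adjacent to $z_r$ and to the rows $c$ with
$H(c,p)=-$.
\end{itemize}

Suppose $W$ is stretchable, and take a straight drawing of $H$ whose points
have distinct heights. Enclose it in a wide rectangle whose horizontal sides
are on the two lines. Draw the cube with this rectangle as the fixed face and
with everything else outside. Represent each vertex of the cube by a short
segment cutting off a corner, and each edge by three consecutive segments. Let
$z_t,z_r,z_b,z_l$ cover almost all of the four sides. Let $p^-$ and $p^+$ be
the horizontal segments from the point of $p$ to $z_l$ and to $z_r$. The
intersection graph of all these segments is $G$.

Conversely, suppose $G$ is represented by polygonal curves with at most $k$
segments. We identify vertices with their curves. Since $F$ is an induced
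subdivision of a cubic graph, its curves contain a plane drawing of the cube.
In this drawing each edge lies in the curves of its three subdivision vertices
and of its two ends, and it meets the middle one. The cube is $3$-connected, so
the fixed $4$-cycle bounds a face $\Omega_0$.

For $i\in\{t,r,b,l\}$ let $U_i$ be the union of the interior of the edge of
$z_i$ and the two faces incident to it. The curve $z_i$ avoids all other edges.
Hence every connected set that meets $z_i$ and avoids the other curves of $F$
is contained in $U_i$. Note that $U_t\cap U_b=U_l\cap U_r=\Omega_0$.

In the curve of a row $c$ choose a simple arc $\gamma_c$ from $z_t$ to $z_b$
that has at most $k$ segments and no interior point on $z_t\cup z_b$. Its
interior lies in $U_t\cap U_b=\Omega_0$. Extend it within $z_t$ until it first
meets the top edge, and within $z_b$ until it first meets the bottom edge. The
extended arc $\bar\gamma_c$ cuts $\Omega_0$ into two parts. Let $s_c=-$ on the
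part bordering the left edge and $s_c=+$ on the other part.

If $H(c,p)=-$, then $p^-\cup z_l$ is a connected subset of $U_l$ that meets the
left edge and avoids $\bar\gamma_c$. So $s_c=-$ on $p^-\cap\Omega_0$.
Symmetrically, if $H(c,p)=+$, then $s_c=+$ on $p^+\cap\Omega_0$. A point
$\pi_p\in p^-\cap p^+$ lies in $U_l\cap U_r=\Omega_0$, and therefore
$s_c(\pi_p)=H(c,p)$ for all $c$.

Let $c\prec c'$, and take a column $p$ with $H(c,p)=+$ and $H(c',p)=-$. The set
$p^-\cup z_l$ joins the left edge to $\pi_p$ within $U_l$, so it meets
$\bar\gamma_c$. This can only happen at a point of $p^-$ in the interior of
$\gamma_c$, and there $s_{c'}=-$. The interior of $\gamma_c$ is connected and
avoids $\bar\gamma_{c'}$, so $s_{c'}=-$ on all of it. In the same way $s_c=+$
on the interior of $\gamma_{c'}$.

Let $E$ be the union of the at most $44k$ lines through the segments of the
curves of $F$, and let $\Omega=\Omega_0\setminus E$. After moving the points
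$\pi_p$ off $E$ we have a $44k$-drawing of $H$. Hence $W$ is stretchable.
\end{proof}

\section{Curves Meeting at Most Twice}\label{sec:simple}

A hypergraph is \emph{$ABAB$-free} if its vertices can be ordered so that there
are no hyperedges $A,B$ and vertices $p_1<p_2<p_3<p_4$ with
$p_1,p_3\in A\setminus B$ and $p_2,p_4\in B\setminus A$. Dam\'asdi, Keszegh,
P\'alv\"olgyi and Singh~\cite{DKPS} proved that deciding this property is
NP-complete. Its connection with curves that meet at most twice is due to
Ackerman, Keszegh and P\'alv\"olgyi~\cite{AKP20}. We repeat the construction of
the curves because we need to know exactly which pairs meet.

\begin{proof}[Proof of Proposition~\ref{prop:simple}]
Given a hypergraph with $m$ distinct hyperedges, let $H$ have the hyperedges as
rows and the vertices as columns. Put $H(c,p)=+$ if $p\in c$, and $c\prec c'$
if $c\supsetneq c'$. We show that $P(H)$ is $2$-simple if and only if the
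hypergraph is $ABAB$-free.

Given a $2$-simple representation, choose a point in each $p^-\cap p^+$ and
order the vertices by the heights of these points. In a forbidden configuration
the curves of $A$ and $B$ would change their left-to-right order three times.
So there is none.

Conversely, let $1,\ldots,N$ be a suitable order of the vertices. For each
vertex $p$ define a linear order $L_p$ on the hyperedges. Scan the vertices in
the order $p,p+1,\ldots,N,p-1,\ldots,1$, and put $c$ before $c'$ if the first
vertex found in their symmetric difference belongs to $c$. Draw $c$ through the
points $(i,p)$, where $i$ is the position of $c$ in $L_p$. Interpolate
linearly, and extend vertically to the heights $0$ and $N+1$.

The order of $c$ and $c'$ differs in $L_p$ and $L_{p+1}$ exactly when $p$ and
the next vertex of their symmetric difference belong to different sets among
$c,c'$. Hence nested hyperedges give disjoint curves in the right order, and
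all other pairs meet once or twice.

The hyperedges containing $p$ come first in $L_p$. So the point
$\pi_p=(\deg(p)+\frac12,\,p)$ is on the correct side of every curve. Let $p^-$
follow the line $x=-p$, except that between the heights $p-\frac13$ and
$p+\frac13$ it goes straight to $\pi_p$ and straight back. Define $p^+$ in the
same way with the line $x=m+1+p$. These curves complete a representation of
$P(H)$ in which any two curves have at most two common points.

For membership in NP, note that a $2$-simple representation has polynomially
many common points. Record the left-to-right order of the curves, with ties, at
the heights of these points, at the two lines, and at one height between any
two consecutive ones. Replacing positions by ranks and interpolating linearly
gives a $2$-simple representation with small integer coordinates.
\end{proof}

\section{Open problems}

We end with three questions that our reductions leave open.

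The posets in Theorem~\ref{thm:gap} have large width, whereas on-line coloring
is mostly concerned with posets of bounded width.

\begin{enumerate}[label=(\arabic*)]
\item Can convex orders of bounded width be recognized in polynomial time?
\end{enumerate}

The degree of the polynomial in Proposition~\ref{prop:force} grows quickly with
$k$, so the gap that we obtain is only an arbitrary constant.

\begin{enumerate}[label=(\arabic*),start=2]
\item Do Theorems~\ref{thm:gap} and~\ref{thm:segments} remain true when $k$ is
a fixed positive power of the size of the poset or graph?
\end{enumerate}

Substitution makes bends accumulate on a single curve. It does not seem to make
intersections accumulate on a single pair of curves.

\begin{enumerate}[label=(\arabic*),start=3]
\item Is it NP-hard, for every fixed $k$, to distinguish $2$-simple orders from
posets that are not $k$-simple?
\end{enumerate}

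\begin{thebibliography}{99}

\bibitem{AKP20}
E.~Ackerman, B.~Keszegh, and D.~P\'alv\"olgyi.
Coloring hypergraphs defined by stabbed pseudo-disks and $ABAB$-free
hypergraphs.
\emph{SIAM J. Discrete Math.} 34, 2020.

\bibitem{BK21}
B.~Bosek and T.~Krawczyk.
On-line partitioning of width $w$ posets into $w^{O(\log\log w)}$ chains.
\emph{European J. Combin.} 91:103202, 2021.

\bibitem{CFMTV18}
J.~Cardinal, S.~Felsner, T.~Miltzow, C.~Tompkins, and B.~Vogtenhuber.
Intersection graphs of rays and grounded segments.
\emph{J. Graph Algorithms Appl.} 22, 2018.

\bibitem{DKPS}
G.~Dam\'asdi, B.~Keszegh, D.~P\'alv\"olgyi, and K.~Singh.
The complexity of recognizing $ABAB$-free hypergraphs.
arXiv preprint, 2024.

\bibitem{FMU}
S.~Felsner, P.~Micek, and T.~Ueckerdt.
On-line coloring between two lines.
arXiv:1411.0402, 2014.

\bibitem{GRU83}
M.~C. Golumbic, D.~Rotem, and J.~Urrutia.
Comparability graphs and intersection graphs.
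\emph{Discrete Math.} 43, 1983.

\bibitem{HMWW24}
M.~Hoffmann, T.~Miltzow, S.~Weber, and L.~Wulf.
Recognition of unit segment and polyline graphs is $\ER$-complete.
In \emph{Graph-Theoretic Concepts in Computer Science (WG)}, 2024.

\bibitem{Kir03}
P.~Kirchberger.
\"Uber Tchebychefsche Ann\"aherungsmethoden.
\emph{Math. Ann.} 57, 1903.

\bibitem{KM94}
J.~Kratochv\'il and J.~Matou\v{s}ek.
Intersection graphs of segments.
\emph{J. Combin. Theory Ser. B} 62, 1994.

\bibitem{MS94}
T.-H. Ma and J.~P. Spinrad.
On the $2$-chain subgraph cover and related problems.
\emph{J. Algorithms} 17, 1994.

\bibitem{Mat14}
J.~Matou\v{s}ek.
Intersection graphs of segments and $\ER$.
arXiv:1406.2636, 2014.

\bibitem{Mer12}
G.~B. Mertzios.
The recognition of triangle graphs.
\emph{Theoret. Comput. Sci.} 438, 2012.

\bibitem{MSZ11}
G.~B. Mertzios, I.~Sau, and S.~Zaks.
The recognition of tolerance and bounded tolerance graphs.
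\emph{SIAM J. Comput.} 40, 2011.

\bibitem{Mne88}
N.~E. Mn\"ev.
The universality theorems on the classification problem of configuration
varieties and convex polytopes varieties.
In \emph{Topology and Geometry: Rohlin Seminar}, Lecture Notes in Math. 1346,
1988.

\bibitem{Sch10}
M.~Schaefer.
Complexity of some geometric and topological problems.
In \emph{Graph Drawing 2009}, Lecture Notes in Comput. Sci. 5849, 2010.

\bibitem{SSS03}
M.~Schaefer, E.~Sedgwick, and D.~\v{S}tefankovi\v{c}.
Recognizing string graphs in NP.
\emph{J. Comput. System Sci.} 67, 2003.

\bibitem{Sho91}
P.~W. Shor.
Stretchability of pseudolines is NP-hard.
In \emph{Applied Geometry and Discrete Mathematics}, DIMACS Series 4, 1991.

\end{thebibliography}

\end{document}
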